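\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Image}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short proofs on image sets of perfectly nonlinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"olsch, Kriepke and Kyureghyan gave a lower bound on the image size of differentially $d$-uniform maps and listed the possible preimage distributions of APN maps meeting it. They also determined the Walsh spectrum of component-wise plateaued almost-$(2^r+1)$-to-$1$ maps. We give short, self-contained proofs of both theorems, reading each off from a single sum of non-negative integers. We further show that the bound for APN maps on $\F_{2^n}$ is never met for odd $n\geq 3$. Thus the inequality $|\Image(f)|\geq\frac{2^n+1}{3}+1$, which these authors proved for almost bent maps, holds for all APN maps in these dimensions.

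\medskip\noindent
\textbf{Keywords:} image set, APN map, preimage distribution, plateaued function, Walsh spectrum
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $f:\F_q\to\F_q$. We say that $f$ is $d$-uniform if $d$ is the largest number of solutions of an equation $f(x+a)-f(x)=b$ with $a\neq 0$. The $2$-uniform maps are called almost perfect nonlinear (APN). We write $\Image(f)$ for the image set of $f$ and $\omega(y)$ for the number of preimages of $y$. For $k\geq 2$, the map $f$ is almost-$k$-to-$1$ if $\omega(y)=1$ for one $y\in\Image(f)$ and $\omega(y)=k$ for all the others.

\medskip\noindent
Every APN map on $\F_{2^n}$ satisfies
\begin{equation}\label{eq:bound}
|\Image(f)|\geq
\begin{cases}
\frac{2^n+1}{3} & \text{for odd } n,\\[2pt]
\frac{2^n+2}{3} & \text{for even } n.
\end{cases}
\end{equation}
This goes back to Carlet, Heuser and Picek \cite[Lemma 5]{CHP}, and Czerwinski \cite{Cz} obtained it by linear programming. The central theorem of K\"olsch, Kriepke and Kyureghyan \cite[Theorem 6]{KKK} consists of \eqref{eq:bound} together with a list of the preimage distributions that are possible in the case of equality. The bound alone is a quick consequence of the Cauchy--Schwarz inequality, and the work lies in the list. In \cite{KKK} it is derived from a variance estimate, a counting identity for the set of images with $\omega(y)\neq 3$, an auxiliary theorem on small preimage sets, and a case analysis on the size of that set.

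\medskip\noindent
The second principal result \cite[Theorems 11 and 12]{KKK} gives the Walsh spectrum of component-wise plateaued almost-$(2^r+1)$-to-$1$ maps. Its proof adapts an argument of Carlet, Gong and Tan \cite[Theorem 2]{CGT}. A congruence and a lemma on $\gcd(2^i\pm1,2^r+1)$ restrict the signs and exponents of the Walsh values. One unknown is then introduced for each remaining exponent, and the unknowns are found by elimination from three linear equations. The case $r=1$ is due to Carlet \cite[Corollaries 10 and 11]{Ca}, who identified the spectrum with that of $x^3$. K\"olsch and Polujan \cite{KP} later treated almost-$k$-to-$1$ maps for all $k>2$ and in all characteristics, starting from the same congruence and distinguishing cases by the arithmetic of $k$.

\medskip\noindent
In this paper we prove both results in full, using nothing beyond counting and the orthogonality of characters. In Sections~\ref{sec:d} and~\ref{sec:apn} one inequality yields the lower bound for every $d$ as well as the list of distributions. In Section~\ref{sec:walsh} one vanishing sum replaces the gcd lemma, the discussion of signs and exponents, and the linear system. Along the way we improve \eqref{eq:bound} by one for odd $n\geq3$. The last section recovers the two-sided estimate of \cite{KKK} for almost bent maps.

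\medskip\noindent
The count of colliding pairs, the congruence and the moments that we use all appear in \cite{KKK}. The simplification comes from summing a quadratic polynomial whose roots are neighbours in an arithmetic progression, so that it is non-negative on the whole progression. This device is classical in coding and design theory; see for example \cite{CS}. Non-negative polynomials were combined with Walsh moments for other questions on APN maps in \cite{CCD} and recently in \cite{BK}.

\section{The image size of $d$-uniform maps}\label{sec:d}

Let $f:\F_q\to\F_q$ be $d$-uniform. In this section and the next, sums over $y$ run through $\Image(f)$. We call the integer $e(y)=d+1-\omega(y)$ the defect of $y\in\Image(f)$. As $\sum_y\omega(y)=q$, the total defect is
\[
\varepsilon=\sum_y e(y)=(d+1)|\Image(f)|-q .
\]
The following statement contains \cite[Theorems 1 and 2]{KKK}.

\begin{theorem}\label{thm:d}
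Every $d$-uniform map $f:\F_q\to\F_q$ satisfies
\begin{equation}\label{eq:defect}
0\leq\sum_y e(y)\bigl(e(y)-1\bigr)\leq d(\varepsilon-1).
\end{equation}
In particular,
\[
|\Image(f)|\geq\left\lceil\frac{q+1}{d+1}\right\rceil
\qquad\text{and}\qquad
\sum_y\bigl(\omega(y)-(d+1)\bigr)^2\leq(d+1)(\varepsilon-1)+1 .
\]
\end{theorem}

\begin{proof}
A product of two consecutive integers is non-negative, which gives the left inequality in \eqref{eq:defect}. There are $\sum_y\omega(y)(\omega(y)-1)$ pairs $(x,a)$ with $a\neq0$ and $f(x+a)=f(x)$, and each $a$ occurs in at most $d$ of them. So this sum is at most $d(q-1)$, and therefore
\[
d\leq dq-\sum_y\omega(y)\bigl(\omega(y)-1\bigr)
=\sum_y\omega(y)e(y)
=d\varepsilon-\sum_y e(y)\bigl(e(y)-1\bigr),
\]
where the last step uses $\omega(y)=d-(e(y)-1)$. This proves \eqref{eq:defect}. It follows that $\varepsilon\geq1$, which is the bound on $|\Image(f)|$. Adding $\sum_y e(y)=\varepsilon$ to \eqref{eq:defect} gives the last claim.
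\end{proof}

The right inequality in \eqref{eq:defect} is equivalent to the variance estimate of \cite{KKK}. Its advantage is that preimage sets of size $d$ and of size $d+1$ both contribute nothing. For an APN map meeting \eqref{eq:bound}, this leaves room for at most one non-zero term.

\section{APN maps with the smallest image size}\label{sec:apn}

We can now prove the central theorem.

\begin{theorem}[{\cite[Theorem 6]{KKK}}]\label{thm:apn}
Every APN map $f:\F_{2^n}\to\F_{2^n}$ satisfies \eqref{eq:bound}. Suppose that equality holds. If $n$ is odd, then one image has two preimages and all others have three. If $n$ is even, then all images have three preimages, with exceptions of one of the following types:
\begin{enumerate}
\item one image with one preimage, so that $f$ is almost-$3$-to-$1$;
\item two images with two preimages each;
\item three images with two preimages each and one image with four.
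\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:defect}, $\varepsilon=3|\Image(f)|-2^n$ is positive. Modulo $3$ it is $1$ for odd $n$ and $2$ for even $n$. This gives \eqref{eq:bound}, with equality exactly when $\varepsilon=1$ or $\varepsilon=2$, respectively.

If $\varepsilon=1$, the sum in \eqref{eq:defect} is zero. So all defects are $0$ or $1$, and exactly one of them is $1$.

If $\varepsilon=2$, the sum is at most $2$. So at most one defect lies outside $\{0,1\}$, and such a defect is $2$ or $-1$. The defects add up to $2$, hence the non-zero ones are $(2)$, $(1,1)$ or $(1,1,1,-1)$. These are the three types.
\end{proof}

For odd $n$, equality in \eqref{eq:bound} is excluded in \cite[Corollary 6]{KKK} for almost bent maps, by counting Walsh values. Numerical evidence mentioned there suggests the same for all APN maps, and the exact minima for $n=3,5$ are given in \cite{Cz}. We have not found the general statement in the literature. Its proof is the familiar reason why pairwise disjoint lines in a binary projective space cannot cover all points but one; see \cite{Be} for partial spreads in general.

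\begin{corollary}\label{cor:odd}
Let $n\geq3$ be odd and $f:\F_{2^n}\to\F_{2^n}$ be APN. Then $|\Image(f)|\geq\frac{2^n+1}{3}+1$.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:apn}, the non-empty preimage sets are one pair $\{v,w\}$ and $(2^n-2)/3$ triples. They contain $2^n-1$ two-element subsets $\{x,x'\}$ in total. The sums $x+x'$ are distinct, because two subsets with the same sum $a$ would give four solutions of $f(x+a)=f(x)$. So these sums are all the non-zero elements of $\F_{2^n}$, and they add up to $0$ since $n>1$. Each triple contributes $(x+x')+(x'+x'')+(x''+x)=0$. Hence $v+w=0$, a contradiction.
\end{proof}

The map $x^3+x^4$ on $\F_8$ has four images and meets this bound. For even $n$, it is asked in \cite{KKK} whether types 2 and 3 occur. We do not decide this.

\section{From the preimage distribution to the Walsh spectrum}\label{sec:walsh}

From now on $q=2^n$, and $\Tr$ is the absolute trace of $\F_q$. For $a,b\in\F_q$ put
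\[
W_f(b,a)=\sum_{x\in\F_q}(-1)^{\Tr(bf(x)+ax)} .
\]
The sum $\sum_{b\in\F_q}(-1)^{\Tr(bz)}$ equals $q$ for $z=0$ and vanishes otherwise. Expanding and using this orthogonality relation, we obtain
\begin{equation}\label{eq:moments}
\sum_{b\in\F_q}W_f(b,0)=q\,\omega(0),\qquad
\sum_{b\in\F_q}W_f(b,0)^2=q\sum_{y\in\F_q}\omega(y)^2,
\end{equation}
as well as Parseval's identity $\sum_a W_f(b,a)^2=q^2$.

The components of $f$ are the functions $\Tr(bf(x))$ with $b\neq0$. A component is plateaued with amplitude $t\geq 0$ if $W_f(b,a)\in\{0,\pm2^{(n+t)/2}\}$ for all $a$, where $t$ is an integer. It is bent if $t=0$. The map $f$ is component-wise plateaued if each of its components is plateaued.

\begin{theorem}[{\cite[Theorem 11]{KKK}}]\label{thm:walsh}
Let $n=2rm$, and let $f:\F_q\to\F_q$ be component-wise plateaued and almost-$(2^r+1)$-to-$1$, with $f(0)=0$ and $\omega(0)=1$. Then
\[
W_f(b,0)\in\bigl\{(-2^r)^m,\,(-2^r)^{m+1}\bigr\}\qquad\text{for all } b\neq0 .
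\]
Exactly $2^r(q-1)/(2^r+1)$ components are bent, and the other $(q-1)/(2^r+1)$ have amplitude $2r$.
\end{theorem}

\begin{proof}
Put $d=2^r$ and $\lambda=(-d)^m$, so that $\lambda^2=q$ and $\lambda\equiv1\pmod{d+1}$. For $b\neq0$ let $u_b=W_f(b,0)/\lambda$. This is an integer because the components are plateaued. Modulo $d+1$ we have
\[
u_b\equiv W_f(b,0)=1+(d+1)\sum_{y\in\Image(f)\setminus\{0\}}(-1)^{\Tr(by)}\equiv1 .
\]
No integer of this residue class lies strictly between $-d$ and $1$, so $(u_b-1)(u_b+d)\geq0$.

We have $\omega(0)=1$ and $\sum_y\omega(y)^2=q+d(q-1)$. After removing the term $W_f(0,0)=q$, the identities \eqref{eq:moments} become $\sum_{b\neq0}u_b=0$ and $\sum_{b\neq0}u_b^2=d(q-1)$. Hence
\begin{equation}\label{eq:zero}
\sum_{b\neq0}(u_b-1)(u_b+d)=\sum_{b\neq0}u_b^2-d(q-1)=0 ,
\end{equation}
and every $u_b$ is $1$ or $-d$. As the $u_b$ add up to zero, the value $1$ occurs $d$ times as often as $-d$. Finally, $W_f(b,0)\neq0$, so the amplitude $t$ of the component satisfies $2^{t/2}=|u_b|$. Thus $t=0$ in the first case and $t=2r$ in the second.
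\end{proof}

\begin{remark}
The same sum gives the binary case of the extension in \cite{KP}: if a component-wise plateaued map on $\F_{2^n}$ is almost-$(d+1)$-to-$1$ with $d\geq2$, then $d=2^r$ and $2r$ divides $n$.

Indeed, after adding a constant to $f$ we may assume $\omega(0)=1$. Each $W_f(b,0)$ with $b\neq0$ is congruent to $1$ modulo $d+1$. So it is non-zero, and up to sign it is a power of two that is at least $\sqrt q$. Take for $\lambda$ one of these values with the least modulus. Then the $u_b$ are again integers congruent to $1$, and the sum of non-negative terms in \eqref{eq:zero} now equals $d(q-1)(q/\lambda^2-1)\leq0$. Hence $\lambda^2=q$ and $u_b\in\{1,-d\}$. The value $-d$ occurs because $\sum_{b\neq0}u_b=0$, so $d=2^r$ for some $r\geq1$. Write $n/2=rm+j$ with $0\leq j<r$. Then $1\equiv\lambda\equiv\pm2^j\pmod{2^r+1}$, which forces $j=0$.
\end{remark}

To pass to the APN property we use the fourth moment argument of Chabaud and Vaudenay \cite{CV}; see also \cite{BCCL,Ca}. We include the proof to keep the paper self-contained.

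\begin{lemma}\label{lem:apn}
Let $f:\F_q\to\F_q$ be component-wise plateaued, with amplitudes $t_b$. If the mean of $2^{t_b}$ over $b\neq0$ is $2$, then $f$ is APN.
\end{lemma}

\begin{proof}
For $b\neq0$ we have $W_f(b,a)^4=2^{t_b}q\,W_f(b,a)^2$. By orthogonality and Parseval's identity, the number of solutions $(x,y,z)$ of $f(x)+f(y)+f(z)+f(x+y+z)=0$ is
\[
\frac1{q^2}\sum_{a,b\in\F_q}W_f(b,a)^4=q^2+q\sum_{b\neq0}2^{t_b}=3q^2-2q .
\]
The $3q^2-2q$ triples with a repeated entry are solutions, so there are no others. Taking $y=x+a$ with $a\neq0$, we see that $f(x+a)+f(x)=f(z+a)+f(z)$ forces $z\in\{x,x+a\}$.
\end{proof}

For even $n$, the Walsh spectrum of $f$ is called classical if $|W_f(b,a)|$, for $b\neq0$ and $a\in\F_q$, takes the values $0$, $2^{n/2}$ and $2^{n/2+1}$ with relative frequencies $1/4$, $2/3$ and $1/12$.

\begin{corollary}[{\cite{Ca}, \cite[Theorem 12]{KKK}}]
Let $n=2m$, and let $f:\F_q\to\F_q$ be component-wise plateaued and almost-$3$-to-$1$. Then $f$ is APN and its Walsh spectrum is classical. If $f(0)=0$ and $\omega(0)=1$, then $W_f(b,0)\in\{(-2)^m,(-2)^{m+1}\}$ for all $b\neq0$.
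\end{corollary}

\begin{proof}
Replacing $f(x)$ by $f(x+c)+c'$ changes only the signs of the Walsh values and preserves the APN property. So we may assume $f(0)=0$ and $\omega(0)=1$. Theorem~\ref{thm:walsh} with $r=1$ gives the values $W_f(b,0)$, and shows that $t_b=0$ for two thirds of the components and $t_b=2$ for the rest. The mean of $2^{t_b}$ is $2/3+4/3=2$, so $f$ is APN by Lemma~\ref{lem:apn}. By Parseval's identity, $W_f(b,a)\neq0$ for exactly $q/2^{t_b}$ elements $a$. This gives the three frequencies.
\end{proof}

\section{Image sets of almost bent maps}

For odd $n$, a map is almost bent if all its components are plateaued with amplitude $1$. We close with the bounds of \cite[Corollary 6(d) and Theorem 14]{KKK} for such maps. The lower one is now a special case of Corollary~\ref{cor:odd}. For the upper one we condense the argument of \cite{KKK}, so that the multiplicities of the Walsh values are not needed.

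\begin{theorem}
Let $n\geq3$ be odd, let $f:\F_q\to\F_q$ be almost bent, and put $k=\max_y\omega(y)$. Then
\[
\frac{2^n+1}{3}+1\leq|\Image(f)|\leq2^n-\frac{k-1}{k}\,2^{(n+1)/2}.
\]
In particular, $|\Image(f)|\leq2^n-2^{(n-1)/2}$ unless $f$ is bijective.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:apn} the map $f$ is APN, so Corollary~\ref{cor:odd} gives the lower bound.

Put $L=2^{(n+1)/2}$, $h=q-|\Image(f)|$ and $g(y)=\omega(y)-1$ for $y\in\F_q$. The function $g$ has sum zero and equals $-1$ at exactly $h$ points. Its positive values therefore add up to $h$. They are at most $k-1$, so $\sum_{y\in\F_q}g(y)^2\leq h+(k-1)h=kh$.

The Fourier transform $\widehat g(b)=\sum_{y\in\F_q}g(y)(-1)^{\Tr(by)}$ vanishes at $b=0$ and equals $W_f(b,0)$ elsewhere. Thus $|\widehat g(b)|\in\{0,L\}$. Fourier inversion and Parseval's identity give
\[
k-1=\max_y g(y)\leq\frac1q\sum_b|\widehat g(b)|
=\frac1{qL}\sum_b\widehat g(b)^2
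=\frac1L\sum_{y\in\F_q}g(y)^2\leq\frac{kh}{L},
\]
which is the upper bound. If $f$ is not bijective, then $(k-1)/k\geq1/2$.
\end{proof}

\end{document}
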